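\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}

\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\mh}{\mathbb H}
\newcommand{\mq}{\mathbb Q}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short way to locate the zeros of $E_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wood and Young on the location of the zeros of the weight two Eisenstein series, with their constant. After a linear change of variables, the theorem follows from Rouch\'e's theorem on one circle, and a second circle shows that there are no other zeros.
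\end{abstract}

\maketitle

\section{Introduction}
To know where a modular form vanishes, it is enough to look in one fundamental domain. There the zeros of the Eisenstein series of weight $k \geq 4$ are confined to the unit circle, by a theorem of F. Rankin and Swinnerton-Dyer \cite{RS}, while those of Hecke cusp forms of large weight spread out evenly, by work of Rudnick \cite{R} and of Holowinsky and Soundararajan \cite{HS}.

For a quasimodular form, different fundamental domains may give different answers. The basic example is
\begin{equation}
\label{eq:E2def}
E_2(z) = 1 - 24 \sum_{n=1}^{\infty} \sigma_1(n) e(nz), \qquad e(z) = e^{2\pi i z},
\end{equation}
whose zeros are the critical points of the discriminant $\Delta$. El Basraoui and Sebbar \cite{BS} proved that these zeros fall into infinitely many $SL_2(\mz)$-orbits. Wood and Young \cite{WY}, and independently Imamo\u{g}lu, Jermann, and T\'oth \cite{IJT}, attached one zero to each rational number and located it very precisely. Both papers study the curve on which the equivariant function $h(z) = z + 6/(\pi i E_2(z))$ is real. They bound $h'$ to get injectivity along the curve, find the range of $h$ on it from boundary values, and reach the final constant by improving an estimate several times in succession. Kina and Shin \cite{KS} have recently adapted the strategy of \cite{IJT} to a form of depth two. See also van Ittersum and Ringeling \cite{IR} for a count of the zeros in each fundamental domain by the argument principle, and Bonk \cite{B} for a description of $h$ as a conformal map.

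Sebbar \cite{S} points out that Watson \cite[\S\S4--6]{W} had already parametrized the zeros by rational numbers in 1952. Watson used a Lagrange series, and his majorants for its coefficients give essentially the same constant. We know Watson's paper only through the account in \cite{S}.

In this note we obtain the location, simplicity, and completeness of the zeros from one identity and one inequality. The proof needs no mapping properties of $h$, no derivatives, no iteration, and no series inversion, and its arithmetic can be checked by hand. The identity is a rearrangement of the transformation law. At a zero it is equivalent to the criterion in terms of $h$ that \cite{WY} takes from Balasubramanian and Gun \cite{BG}, and it appears in nearly our form at the end of \cite[\S 2]{IJT}, where it is used to transfer estimates already obtained. The usual hypothesis of Lagrange's theorem is an inequality of Rouch\'e type, so our method is also related to Watson's. Our contribution is the observation that, if this identity is taken as the starting point, then Rouch\'e's theorem on two concentric circles does all of the work.

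\section{Background}
Write $z = x+iy$ for a point of the upper half plane $\mh$, and put $v = 6/\pi = 1.90985\dots$, so that $2\pi v = 12$. We use three standard facts; for the first two see \cite{Z}.

First, for $\gamma = (\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}) \in SL_2(\mz)$ we have
\begin{equation}
\label{eq:law}
E_2(\gamma z) = (cz+d)^2 E_2(z) - ivc(cz+d).
\end{equation}
Second, for each $z \in \mh$ there is a $\gamma \in SL_2(\mz)$ with $\im \gamma z \geq \sqrt{3}/2$. This is needed only in Section \ref{section:all}. Third, we use Rouch\'e's theorem: if $f$ and $g$ are holomorphic near a closed disc and $|f-g| < |g|$ on its boundary, then they have equally many zeros in the open disc, counted with multiplicity.

\section{Numerical data on the zeros of $E_2(z)$}
The table lists four of the zeros computed in \cite{WY}. Each lies almost directly above a fraction $-d/c$, and the last column measures its displacement from that fraction in units of $i/(c^2 v)$.
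\[
\begin{array}{c|l|l}
-d/c & z & (z + d/c)\, c^2 v/i \\ \hline
0 & \phantom{-}0.52352170\, i & 0.9998528 \\
-1/2 & -0.5 + 0.13091903\, i & 1.0001477 \\
-1/3 & -0.33332589 + 0.05818192\, i & 1.0000736 - 0.0001279\, i \\
-1/4 & -0.24999517 + 0.03272492\, i & 0.9999997 - 0.0001475\, i
\end{array}
\]
Every entry of the last column is within $1/6750 = .0001481\dots$ of $1$. The main theorem says that this holds for every fraction.

\begin{mytheo}
\label{thm:main}
Let $c \geq 1$ and $d$ be coprime integers. Then $E_2$ has exactly one zero $z_c^d$, counted with multiplicity, in the disc
\begin{equation}
\label{eq:disc}
|z - \widehat{z}_c^{\,d}| < \frac{1}{6750\, c^2 v}, \qquad \text{where} \quad \widehat{z}_c^{\,d} = -\frac{d}{c} + \frac{i}{c^2 v}.
\end{equation}
In particular,
\begin{equation}
\label{eq:WY}
|z_c^d - \widehat{z}_c^{\,d}| < \frac{.000283}{c^2 (6/\pi)^2}.
\end{equation}
\end{mytheo}

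The existence of a zero satisfying \eqref{eq:WY} is Theorem 3.1 of \cite{WY}. We prove Theorem \ref{thm:main} in the next two sections, and recover the more precise versions from \cite{WY} in Section \ref{section:all}. The table is not used in the proofs.

\section{An auxiliary function}
For $t \in \mr$, define a holomorphic function on the half plane $\re w > 0$ by
\begin{equation}
f_t(w) = w - E_2\Big(t + \frac{iv}{w}\Big).
\end{equation}
Given $\gamma = (\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}) \in SL_2(\mz)$ with $c \geq 1$, we take the last column of the table as a coordinate on $\mh$. That is, we put $w = -ivc(cz+d)$, which maps $\mh$ onto $\re w > 0$. Since $\gamma z = \frac{a}{c} - \frac{1}{c(cz+d)}$, we have
\begin{equation}
\label{eq:coordinate}
z = -\frac{d}{c} + \frac{iw}{c^2 v}, \qquad \gamma z = \frac{a}{c} + \frac{iv}{w}.
\end{equation}
The transformation law \eqref{eq:law} now reads $E_2(\gamma z) = (cz+d)^2 E_2(z) + w$, or
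\begin{equation}
\label{eq:identity}
f_{a/c}(w) = w - E_2(\gamma z) = -(cz+d)^2 E_2(z).
\end{equation}
So the zeros of $E_2$ correspond to those of $f_{a/c}$, with the same multiplicities.

\section{The zeros of $f_t$ near $1$}
\begin{myprop}
\label{prop:rouche}
Let $t \in \mr$, and let $r = 1/6750$ or $r = 1/2$. Then $f_t$ has exactly one zero, counted with multiplicity, in the disc $|w-1| < r$.
\end{myprop}

\begin{mylemma}
\label{lemma:bound}
If $r > 0$ and $e^{2\pi y} > 3 + 24/r$, then $|E_2(z) - 1| < r$.
\end{mylemma}
\begin{proof}
Since $\sigma_1(n) \leq n(n+1)/2 \leq 3^{n-1}$, we have
\[
|E_2(z) - 1| \leq 24 \sum_{n=1}^{\infty} 3^{n-1} e^{-2\pi n y} = \frac{24}{e^{2\pi y} - 3} < r. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rouche}]
Both values of $r$ satisfy
\begin{equation}
\label{eq:check}
e^{12/(1+r)} > 3 + 24/r.
\end{equation}
For $r = 1/2$ this says $e^8 > 51$. For $r = 1/6750$ we use $e^6 > 403$ to get
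\[
e^{12/(1+r)} > e^{12} e^{-12r} > e^{12}(1 - 12r) > 403^2 \times .998 > 162003 = 3 + 24/r.
\]
The map $w \mapsto 1/w$ takes the disc $|w-1| \leq r$ to the disc with diameter $[\frac{1}{1+r}, \frac{1}{1-r}]$. Hence for $|w-1| \leq r$,
\begin{equation}
\label{eq:height}
2\pi \im\Big(t + \frac{iv}{w}\Big) = 12 \re \frac{1}{w} \geq \frac{12}{1+r}.
\end{equation}
By \eqref{eq:check}, \eqref{eq:height}, and Lemma \ref{lemma:bound}, on the circle $|w-1| = r$ we have
\[
|f_t(w) - (w-1)| = \Big|E_2\Big(t + \frac{iv}{w}\Big) - 1\Big| < r = |w-1|.
\]
Now apply Rouch\'e's theorem with $g(w) = w-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose integers $a, b$ with $ad - bc = 1$. In the coordinate \eqref{eq:coordinate}, the disc \eqref{eq:disc} is $|w-1| < 1/6750$, so the first assertion follows from \eqref{eq:identity} and Proposition \ref{prop:rouche}. It implies \eqref{eq:WY} because $v/6750 < 1.91/6750 < .000283$.
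\end{proof}

\section{The full zero set of $E_2$}
\label{section:all}
So far we have used only the smaller radius. The two discs in Proposition \ref{prop:rouche} are nested, so they contain the same zero of $f_t$, which we call $w_t$. Thus $z_c^d$ is the point with coordinate $w_{a/c}$. The larger radius shows that no zero of $E_2$ has been missed; compare \cite[Theorem 6.2]{WY} and \cite[Theorem 1.1]{IJT}.

\begin{mytheo}
\label{thm:all}
Suppose that $E_2(z) = 0$, and that $\gamma = (\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}) \in SL_2(\mz)$ satisfies $c \geq 0$ and $\im \gamma z \geq \sqrt{3}/2$. Then $c \geq 1$ and $z = z_c^d$. The map $-d/c \mapsto z_c^d$ is a bijection from $\mq$ onto the set of zeros of $E_2$ in $\mh$, and all of these zeros are simple.
\end{mytheo}

We also obtain the second-order approximation of \cite[Theorem 6.3]{WY}, with an explicit error term.

\begin{mytheo}
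\label{thm:second}
If $c \geq 1$ and $ad \equiv 1 \pmod{c}$, then
\begin{equation}
z_c^d = -\frac{d}{c} + \frac{i}{c^2 v}\Big(1 - 24 e^{-12} e\Big(\frac{a}{c}\Big) + \eta\Big), \qquad |\eta| < 2.7 \times 10^{-7}.
\end{equation}
\end{mytheo}

Since $24 v e^{-12} = .00028162\dots$, it follows that \eqref{eq:WY} would fail for every fraction if $.000283$ were replaced by $.000281$.

\begin{proof}[Proofs]
Let $z$ and $\gamma$ be as in Theorem \ref{thm:all}. Since $e^{\pi\sqrt{3}} > e^5 > 51$, Lemma \ref{lemma:bound} gives $|E_2(\gamma z) - 1| < 1/2$. If $c$ were $0$, then \eqref{eq:law} would give $E_2(\gamma z) = 0$, so $c \geq 1$. By \eqref{eq:identity}, the coordinate $w$ of $z$ is a zero of $f_{a/c}$ and equals $E_2(\gamma z)$. Hence $|w-1| < 1/2$, which forces $w = w_{a/c}$, that is, $z = z_c^d$.

Every zero admits such a $\gamma$, since we may replace $\gamma$ by $-\gamma$. So every zero is one of the $z_c^d$, and is simple by Theorem \ref{thm:main}.

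For injectivity, note that $\im \gamma z_c^d \geq 2v/3 > 1$ by \eqref{eq:height}. As $\im \gamma z = y/|cz+d|^2$, the point $z = z_c^d$ satisfies $|cz+d|^2 < y$; in other words, it lies inside the Ford circle at $-d/c$. If also $z = z_{c'}^{d'}$, then
\[
|cd' - c'd|\, y = \big|\im\big((cz+d)(c'\overline{z}+d')\big)\big| \leq |cz+d|\,|c'z+d'| < y,
\]
so $d/c = d'/c'$. This proves Theorem \ref{thm:all}.

For Theorem \ref{thm:second}, let $w = w_{a/c}$ and $u = 12(w-1)/w$, and put
\[
q = e\Big(\frac{a}{c} + \frac{iv}{w}\Big) = e^{-12} e\Big(\frac{a}{c}\Big) e^{u}.
\]
The equation $f_{a/c}(w) = 0$ says that $w = 1 - 24\sum_{n \geq 1} \sigma_1(n) q^n$, so by \eqref{eq:coordinate},
\[
\eta = -24 e^{-12} e\Big(\frac{a}{c}\Big)(e^u - 1) - 24 \sum_{n \geq 2} \sigma_1(n) q^n.
\]
Here $|u| < 12/6749$, so $|e^u - 1| \leq |u|/(1-|u|) < .0018$. By \eqref{eq:check} and \eqref{eq:height} with $r = 1/6750$, both $e^{-12}$ and $|q|$ are less than $1/162003$. Using $\sigma_1(n) \leq 3^{n-1}$ again, we get
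\[
|\eta| < \frac{.0018}{6750} + \frac{72 |q|^2}{1 - 3|q|} < 2.67 \times 10^{-7} + 3 \times 10^{-9} = 2.7 \times 10^{-7}. \qedhere
\]
\end{proof}

Finally, we translate these results into the terms of \cite{WY}, where they are stated using $h(\tau) = \tau - iv/E_2(\tau)$. Suppose that $\im \tau \geq \sqrt{3}/2$ and $h(\tau) = t \in \mr$. Then $w = E_2(\tau)$ satisfies $\tau = t + iv/w$, so $f_t(w) = 0$. As above $|w-1| < 1/2$, and hence $w = w_t$. Conversely, $\tau_t = t + iv/w_t$ satisfies $\im \tau_t > 1$ and $h(\tau_t) = t$. So $h$ takes each real value $t$ exactly once in the half plane $\im \tau \geq \sqrt{3}/2$, and
\[
|\tau_t - t - iv| = v\, \frac{|w_t - 1|}{|w_t|} < \frac{v}{6749} < .000283.
\]
Taking imaginary parts gives the bound on the real locus of $h$ in \cite[Theorem 5.1]{WY}. For $t = a/c$, \eqref{eq:coordinate} gives $\gamma^{-1} \tau_t = z_c^d$, which together with \eqref{eq:WY} is \cite[Theorem 6.2]{WY}.

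\end{document}
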